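# A SHORT PROOF OF THE VANISHING THEOREM FOR FINITE TYPE 3-MANIFOLD INVARIANTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Levine, extending work of Ohtsuki, proved that the graded space of degree $n$ invariants of integral homology 3-spheres is finite dimensional, and is zero unless 3 divides $n$. We give a short proof of this theorem, with the same bound on the dimension. The proof has two parts. In the first we show directly that triple linking numbers classify algebraically split links up to surgical equivalence. In the second, one $4\times4$ matrix of handle slides shows that the top degree part of an invariant is a quadratic form in the triple linking numbers involving any given component. It is therefore a polynomial, whose degree $d$ satisfies $3d=2n$. The same count shows that type $3m$ invariants of homology spheres induce type $2m$ invariants of knots.

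## 1. Introduction

**1.1. History.** Ohtsuki [Oh] defined finite type invariants of oriented integral homology 3-spheres ($\mathbb ZHS$) and proved that those of a given type form a finite dimensional space. Rozansky [Rz] predicted that new invariants appear only in degrees divisible by 3. Degrees 4 and 5 were settled in [Ga] and [GrL]. The general statement is the theorem of Garoufalidis and Levine [GL, corollary 3.5]; see also the survey [Lin].

Their proof has three stages:

- Using Levine's work [Le], they classify pure braids and string links up to surgical equivalence.
- By Kirby calculus they obtain a relation for changing framings and a relation for resolving a full twist.
- With these relations they reduce a spanning set to uni-trivalent graphs, and then eliminate the unwanted graphs.

The finiteness proofs in [GrL] and [CM] use the same relations. Another approach first develops the calculus of clovers and then compares two filtrations [GGP].

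**1.2. The results; plan of the proof.** Our goal is theorem 2: *the dimension of the graded space of degree $n$ invariants is at most the number of trivalent graphs with $n$ edges and no loops.* In particular it is finite, and it is zero unless 3 divides $n$. The proof assumes only the textbook facts on surgery listed in section 2.1 and Stallings' exact sequence. Each of the three stages above is replaced by a short argument.

In section 2 we classify algebraically split links up to surgical equivalence (theorem 1). This is a version of Levine's theorem [Le]. Because we allow the ambient $\mathbb ZHS$ to change, the main step reduces to the remark that surgery on a curve kills every commutator with that curve (lemma 2.3). The groups of braids and string links determined in [GL, section 2] are then not needed, and we do not treat them.

In section 3.2 we obtain both the framing relation and the twist relation from one matrix identity. The relations themselves go back to [Oh] and [GL]. The matrix is, up to signs, the familiar one of the quadratic Cremona transformation. Realizing automorphisms of the linking form by handle slides is a device also used by Habiro [Hb].

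In section 3.3 we read these relations as saying that a certain function is a polynomial, and count indices in its monomials. This replaces the reduction of graphs altogether. Polynomials of this shape are known from formulas for particular invariants, including a universal one [Rz], [Les]. Here the shape is deduced from the definition of finite type, and the theorem follows from it.

Section 3.4 applies the same count to knots and recovers a theorem of Habegger [Ha]. Section 4 is a closing comment.

## 2. Surgical equivalence of algebraically split links

**2.1. Preliminaries on surgery and triple linking numbers.** Links are ordered and oriented, and lie in a $\mathbb ZHS$. A link is *algebraically split* (AS) if all its pairwise linking numbers are zero. It is *admissible* if, in addition, every component is framed by $\pm1$. We write $M_J$ for the result of surgery on a framed link $J\subset M$. We use three standard facts; see [GS, chapter 5] and [Sa].

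**(S1)** A crossing change of a knot is the result of $\pm1$ surgery on the boundary of a small disk which meets the knot twice, with opposite signs.

**(S2)** Let $J$ be an integrally framed link with $r$ components and linking matrix $E$, disjoint from a link $L$. A *handle slide* replaces a component of $J$ by its band sum, in $M-L$, with the framed push-off of another component. It changes $M_J$ only by a diffeomorphism which is the identity near $L$. Slides and reversals of orientation realize the elementary row operations. Hence they realize any $P\in GL_r(\mathbb Z)$, and the new linking matrix is $PEP^T$.

**(S3)** Every $\mathbb ZHS$ is obtained by surgery on an admissible link in $S^3$.

Let $L=L_1\cup\dots\cup L_n$ be an AS link. Each $L_i$ bounds a Seifert surface $S_i$ disjoint from the other components. Milnor's *triple linking numbers* [Mi] are the intersection numbers
$$\mu_{ijk}=\mu(L_i,L_j,L_k)=S_i\cdot S_j\cdot S_k\qquad(i,j,k\text{ distinct}).$$
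They are skew-symmetric in the indices. Since $\mu_{ijk}$ is the linking number of $L_i$ with the closed 1-manifold $S_j\cap S_k$, it does not depend on $S_i$. By skew-symmetry it does not depend on the other surfaces either. We put
$$\mu(L)=(\mu_{ijk})_{i<j<k}\in\mathbb Z^{\binom n3},$$
and write $\mu_I$ for the coordinate indexed by a 3-element set $I$.

**Definition 2.1.** A *modification* replaces $(M,L)$ by $(M_\gamma,L)$, where $\gamma$ is a $\pm1$ framed knot and $L\cup\gamma$ is AS. Two pairs are *surgically equivalent*, written $\sim$, if they are related by modifications and orientation preserving diffeomorphisms.

The surfaces $S_i$ can be chosen to miss $\gamma$, and then they survive in $M_\gamma$. So a modification keeps $L$ algebraically split, and preserves its zero framings and $\mu(L)$. It is undone by a modification along the core of the new solid torus.

For an AS link $L\subset M$ let $\pi=\pi_1(M-L)$, $\pi_2=[\pi,\pi]$ and $\pi_3=[\pi,\pi_2]$. Let
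$$A(L)=\pi_2/\pi_3,$$
an abelian group which we write additively. For a knot $K\subset M-L$, the link $L\cup K$ is AS exactly when $K$ represents an element of $\pi_2$. Conjugation acts trivially on $A(L)$. Hence such a knot has a well defined *class* in $A(L)$, and classes add under band sum. The next lemma is classical.

**Lemma 2.2.** *The group $A(L)$ is free abelian on the commutators $[m_j,m_k]$, $j<k$, of the meridians of $L$. In this basis the class of $K$ has coordinates $\mu(K,L_j,L_k)$.*

*Proof.* The group $H=H_1(M-L)$ is free abelian on the meridians. Stallings' exact sequence [St] reads
$$H_2(M-L)\longrightarrow H_2(H)=\Lambda^2H\longrightarrow\pi_2/\pi_3\longrightarrow0,$$
where the second map is $a\wedge b\mapsto[a,b]$. The group $H_2(M-L)$ is generated by the tori around the components of $L$. Each torus maps to meridian $\wedge$ longitude, which is zero because $L$ is AS. So $A(L)\cong\Lambda^2H$.

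Let $S\subset M-L$ be a Seifert surface for $K$, with symplectic basis $\{a_r,b_r\}$, and choose the $S_j$ to miss $K$. The class of $K$ is $\sum_r a_r\wedge b_r$. The coefficient of $m_j\wedge m_k$ in it is
$$\sum_r\big((a_r\cdot S_j)(b_r\cdot S_k)-(a_r\cdot S_k)(b_r\cdot S_j)\big).$$
This is the intersection number of $S\cap S_j$ and $S\cap S_k$ on $S$, which is $S\cdot S_j\cdot S_k$. □

**2.2. Determining the surgical equivalence classes.** The classification rests on the following lemma.

**Lemma 2.3.** *If two knots $K$ and $\tilde K$ have the same class in $A(L)$, then $(M,L\cup K)\sim(M,L\cup\tilde K)$.*

*Proof.* Knots which are homotopic in $M-L$ differ by isotopies and crossing changes. For such knots the lemma holds by (S1), in any $\mathbb ZHS$.

The group $\pi_3$ is generated by the commutators $[g,u]$ with $g\in\pi$ and $u\in\pi_2$. So it is enough to treat the case where $K$ represents some $k\in\pi_2$ and $\tilde K$ represents $k[g,u]$.

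Represent $u$ by a $+1$ framed knot $\gamma$ disjoint from $L\cup K$. By passing $\gamma$ through $K$ we arrange that $\operatorname{lk}(\gamma,K)=0$. Since $u\in\pi_2$, the link $L\cup K\cup\gamma$ is AS. In $\pi_1(M-L-\gamma)$ let $\bar k$ be a lift of $k$ represented by $K$, let $\bar u$ be a lift of $u$ represented by the framed push-off of $\gamma$, and let $\bar g$ be any lift of $g$. Choose a knot $K'$ representing $\bar k[\bar g,\bar u]$.

The knots $K$ and $K'$ are homologous in $M-L-\gamma$, so $L\cup K'\cup\gamma$ is also AS. Surgery on $\gamma$ kills $\bar u$, so $K$ and $K'$ are homotopic in $M_\gamma-L$. Finally, $K'$ and $\tilde K$ are homotopic in $M-L$. Therefore
$$(M,L\cup K)\sim(M_\gamma,L\cup K)\sim(M_\gamma,L\cup K')\sim(M,L\cup K')\sim(M,L\cup\tilde K).\qquad\square$$

**Theorem 1.** *The map $\mu$ is a bijection from the set of surgical equivalence classes of $n$-component AS links onto $\mathbb Z^{\binom n3}$.*

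*Proof.* We use induction on $n$. The case $n=0$ follows from (S3).

To realize a given vector, first realize the coordinates not involving $n$ by a link $L'$ of $n-1$ components. Then add a knot whose class in $A(L')$ gives the remaining coordinates, by lemma 2.2.

Now suppose that $(M,L'\cup K)$ and $(\tilde M,\tilde L'\cup\tilde K)$ have the same $\mu$, where $K$ and $\tilde K$ are the last components. By induction, a sequence of modifications takes $(M,L')$ to $(\tilde M,\tilde L')$. We carry $K$ along this sequence. Before each modification, isotope the surgery curve in the complement of $L'$, passing it through $K$ until it is disjoint from $K$ and has linking number zero with it. This gives
$$(M,L'\cup K)\sim(\tilde M,\tilde L'\cup K')$$
for some knot $K'$. Modifications preserve $\mu$, so $K'$ and $\tilde K$ have the same class in $A(\tilde L')$ by lemma 2.2. Lemma 2.3 completes the proof. □

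## 3. Consequences for finite type invariants of $\mathbb ZHS$

**3.1. Preliminaries on finite type invariants.** Let $\mathcal M$ be the rational vector space with basis the oriented diffeomorphism classes of $\mathbb ZHS$. For an admissible link $L\subset M$ put
$$[M,L]=\sum_{L'\subseteq L}(-1)^{|L'|}M_{L'}\in\mathcal M .$$
This element does not depend on the order or the orientations of the components. If $L\cup\gamma$ is admissible, separating the sublinks which contain $\gamma$ from the others gives
$$[M,L\cup\gamma]=[M,L]-[M_\gamma,L].\tag{1}$$
Let $\mathcal F_n\mathcal M$ be the span of all $[M,L]$ with $|L|=n$. By (1), these subspaces decrease with $n$.

**Definition 3.1** ([Oh]). A linear map $\lambda:\mathcal M\to\mathbb Q$ is of *type $n$* if it vanishes on $\mathcal F_{n+1}\mathcal M$. These maps form a space $\mathcal F_n\mathcal O$, and we put $\mathcal G_n\mathcal O=\mathcal F_n\mathcal O/\mathcal F_{n-1}\mathcal O$.

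Fix $\lambda$ of type $n$. For an $n$-component admissible link $L$ with framings $f=(f_1,\dots,f_n)$, equation (1) shows that modifications do not change $\lambda[M,L]$. By theorem 1 there is therefore a unique function $w_f:\mathbb Z^{\binom n3}\to\mathbb Q$ such that
$$\lambda[M,L]=w_f(\mu(L)).\tag{2}$$
We write $w$ for $w_f$ when all the framings are $+1$.

**3.2. Handle slides and quadratic forms.** In this section we determine how $w_f$ depends on a single component.

**Proposition 3.2.** *Let $1\le i\le n$.*

(a) *Changing the sign of $f_i$ changes the sign of $w_f$.*

(b) *When the coordinates $\mu_I$ with $i\notin I$ are held fixed, $w_f$ is a quadratic form in the coordinates $\mu_I$ with $i\in I$.*

*Proof.* Realize the fixed coordinates, and the framings $f_j$ for $j\ne i$, by an admissible link $L'\subset M$ of $n-1$ components. For $a\in A(L')$ put
$$q_\pm(a)=\lambda[M,L'\cup K],$$
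where the $i$-th component $K$ has class $a$ and framing $\pm1$. By lemma 2.2, the coordinates of $a$ are, up to fixed signs, the $\mu_I$ with $i\in I$. So $q_\pm$ is well defined by (2), and we must show that $q_-=-q_+$ and that $q_+$ is a quadratic form. Taking for $K$ a small unknot gives $q_\pm(0)=0$. Reversing the orientation of $K$ gives $q_\pm(-a)=q_\pm(a)$.

Suppose that $L'\cup J$ is admissible, where $J=J_1\cup\dots\cup J_4$ and $J_t$ has class $v_t$ and framing $\epsilon_t$. Let $M^t$ be the result of surgery on $J_1\cup\dots\cup J_t$, with $M^0=M$. Then
$$\lambda[M,L']-\lambda[M_J,L']=\sum_{t=1}^4\lambda[M^{t-1},L'\cup J_t]=\sum_{t=1}^4q_{\epsilon_t}(v_t).\tag{3}$$
The first equality is (1), applied four times. The second holds because $(M^{t-1},L'\cup J_t)$ is obtained from $(M,L'\cup J_t)$ by modifications. By (S2), the left side of (3) is unchanged when components of $J$ slide over each other.

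Given $a,b,c\in A(L')$, choose $J$ with classes $(a,b,c,0)$ and framings $(1,1,1,-1)$. By passing its components through each other, we make its linking matrix equal to $E=\operatorname{diag}(1,1,1,-1)$. The matrix
$$P=\begin{pmatrix}0&1&1&1\\1&0&1&1\\1&1&0&1\\1&1&1&2\end{pmatrix}$$
satisfies $PEP^T=E$. In particular it lies in $GL_4(\mathbb Z)$, and we can apply it to $J$ as in (S2). The new link again has linking matrix $E$, and its classes are $(b+c,\ a+c,\ a+b,\ a+b+c)$. So (3) applies to it as well, and we obtain
$$q_+(a)+q_+(b)+q_+(c)=q_+(b+c)+q_+(a+c)+q_+(a+b)+q_-(a+b+c).\tag{4}$$

Putting $b=c=0$ in (4) gives $q_-=-q_+$, which is (a). Now define the symmetric function
$$B(a,b)=q_+(a+b)-q_+(a)-q_+(b).$$
Equation (4) becomes $B(a,b+c)=B(a,b)+B(a,c)$, so $B$ is bilinear. Moreover $B(a,a)=-B(a,-a)=2q_+(a)$. This proves (b). □

**3.3. The finiteness and vanishing theorem.** Graphs may be disconnected and may have multiple edges.

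**Theorem 2** (Ohtsuki; Garoufalidis–Levine). *The dimension of $\mathcal G_n\mathcal O$ is at most the number of isomorphism classes of trivalent graphs with $n$ edges and no loops. In particular, $\mathcal F_n\mathcal O$ is finite dimensional for every $n$, and $\mathcal G_n\mathcal O=0$ unless $3$ divides $n$.*

*Proof.* By proposition 3.2(a), $w_f=f_1\cdots f_n\,w$. So by (2), $w=0$ exactly when $\lambda$ is of type $n-1$. Thus $\lambda\mapsto w$ defines an injective linear map on $\mathcal G_n\mathcal O$.

By proposition 3.2(b), $w$ is a polynomial of degree at most 2 in each coordinate separately. Interpolating at $-1,0,1$ in one coordinate after another, we see that $w$ is a polynomial.

Let $\mu_{I_1}\cdots\mu_{I_d}$ be a monomial occurring in $w$, and suppose that the index $i$ lies in $e$ of the sets $I_1,\dots,I_d$. Doubling all the coordinates $\mu_I$ with $i\in I$ multiplies this monomial by $2^e$. By proposition 3.2(b) it multiplies $w$ by 4. Hence $e=2$: *every index occurs exactly twice in every monomial of $w$.* Counting all occurrences of indices gives
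$$3d=2n.\tag{5}$$
So $w=0$ unless 3 divides $n$.

To such a monomial associate the graph with one vertex for each factor and, for each $i$, an edge joining the two factors which contain $i$. This graph is trivalent, with $n$ numbered edges and no loops, and it determines the monomial. Renumbering the components of a link permutes the coordinates up to sign, and leaves $w$ unchanged. So the coefficient of one monomial determines the coefficients of all monomials with the same unnumbered graph. This gives the bound. □

*Remark* 3.3. Replacing each $\Theta$-shaped component by a $Y$ turns our graphs into the Ohtsuki graphs of [GL], so the bound is theirs. The argument also describes the space given by generators and relations in [GL, theorems 4 and 6]. A function on $\mathbb Z^{\binom n3}$ respects those relations exactly when it has property (b) of proposition 3.2 for every $i$. The monomials above, one for each graph with numbered edges, are a basis for such functions.

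**3.4. An application to knots.** This section is not needed for theorem 2. The following statement contains [GL, theorem 7]; compare [HO] and [Les] for links all of whose triple linking numbers vanish.

**Theorem 3.** *If an admissible link $L\subset M$ has an $s$-component sublink whose triple linking numbers vanish, then $[M,L]\in\mathcal F_{\lceil3s/2\rceil}\mathcal M$.*

*Proof.* Call an admissible link with at least $s$ components *special* if $\mu_I=0$ for all $I\subseteq\{1,\dots,s\}$. Let $V_n\subseteq\mathcal F_n\mathcal M$ be the span of the $[M,L]$ with $L$ special and $|L|=n$. It suffices to show that $V_n\subseteq V_{n+1}$ when $s\le n<3s/2$. So let $\lambda:\mathcal M\to\mathbb Q$ be any linear map vanishing on $V_{n+1}$. We show that it vanishes on $V_n$.

If $L$ is special, so is any admissible link $L\cup\gamma$. Hence (2) holds for special $n$-component links, with $w_f$ a function of the coordinates $\mu_I$, $I\not\subseteq\{1,\dots,s\}$. In the proof of proposition 3.2, take $a,b,c$ in the subgroup of $A(L')$ consisting of the classes for which $L'\cup K$ is special. Every $n$-component link in that proof is then special, so the proposition still holds.

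As before, $w$ is a polynomial in which each monomial has $2n/3$ factors and contains every index twice. But now each factor contains at most two of the indices $1,\dots,s$. A monomial can therefore occur only if $2s\le4n/3$, which is false. So $w=0$, and $\lambda$ vanishes on $V_n$. □

**Corollary 3.4** ([Ha]). *If $\lambda$ is of type $3m+1$, then the knot invariant $K\mapsto\lambda(S^3_K)$, defined by $+1$ surgery, is a Vassiliev invariant of type $2m$.*

*Proof.* Choose $2m+1$ crossings of $K$, and let $C$ be the trivial link of framed circles which change them, as in (S1). The alternating sum of the knot invariant over all subsets of these crossing changes is $\lambda[S^3_K,C]$. Surgery on $K$ is a modification of $(S^3,C)$, so $\mu(C)=0$ in $S^3_K$. By theorem 3, $[S^3_K,C]\in\mathcal F_{3m+2}\mathcal M$, and the sum vanishes. □

Since $5m+1\le3(2m)+1$, this contains [GL, proposition 3.9], which passes from type $5m+1$ to type $4m$.

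## 4. A closing comment

The two sides of (5) have separate origins. The 3 comes from theorem 1: surgical equivalence remembers only the intersections of three Seifert surfaces. The 2 comes from proposition 3.2: surgery is invariant under handle slides, which act on linking matrices as on quadratic forms. Trivalent graphs enter only at the end, as a way of listing the monomials which these two facts allow.
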